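# Schubert curves orbit by orbit: a refinement of the Gillespie–Levinson theorem and a disproof of their conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillespie and Levinson used two bijections to relate the genomic tableaux of a Schubert curve to the orbits of its real monodromy operator ω. They obtained a global inequality and a global congruence, and conjectured that each bijection gives the inequality on every orbit separately. We prove that both the inequality and the congruence hold orbit by orbit if the bijection may be chosen separately for each genomic tableau. We show that this freedom is necessary: the conjecture is false, by an arbitrarily large margin. We also prove that if ω has one fixed point then it is the identity, which answers another of their questions.

## 1. Introduction

Let α, β, γ be partitions in a rectangle whose area is |α|+|β|+|γ|+1. Let ν be the complement of γ, and let a be the number of rows of β. The *Schubert curve* S(α,β,γ) is the intersection of the three corresponding Schubert varieties for the flags osculating the rational normal curve at 0, 1, ∞.

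Let X be the set of fillings of ν/α by one marked box ⊠, addable to α, and a Littlewood–Richardson tableau of content β. Levinson [L] showed that the real locus of the curve covers ℝP¹ with fibre X and monodromy ω = sh∘esh. Here esh is evacuation shuffling, and sh slides ⊠ back by jeu de taquin. The orbits of ω are therefore the real components of the curve.

Let η be the number of orbits. Let K be the set of ballot genomic tableaux of shape ν/α and content β. By Pechenik and Yong [PY], |K| is the K-theoretic Littlewood–Richardson coefficient.

### Previous results

Gillespie and Levinson [GL] gave a two-phase local algorithm for esh. They proved that each element of K is generated exactly once in Phase 1 and exactly once in Phase 2. From this they derived combinatorially the relations

$$|K|\ge |X|-\eta,\qquad |K|\equiv |X|-\eta \pmod 2, \tag{1}$$

first found geometrically in [L]. For an orbit O, let K₁(O) and K₂(O) be the sets of genomic tableaux that its elements generate in the two phases.

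**Conjecture** [GL, Conjectures 1.7 and 6.1]. *For every orbit O, both |K₁(O)| and |K₂(O)| are at least |O|−1.*

They proved this for K₁ when β has at most two rows, and checked it in all Grassmannians of subspaces of ℂᴺ with N ≤ 10. For general orbits they proved |K₁(O)|+|K₂(O)| ≥ |O| when |O|>1, which does not imply (1).

Gillespie, Levinson and Purbhoo [GLP] later developed the analogous theory in type B, and Brown and Moran [BM] extended the local algorithm to pairs of tableaux of arbitrary size. I know of no further progress on the conjecture.

### New results

In [GL], ω is factored as ω_a⋯ω₁ (see §2). Call an orbit of the group ⟨ω₁,…,ω_a⟩ a *class*, and let c be the number of classes. Each class is a union of ω-orbits.

**Theorem A.** *Choose any one ω-orbit in each class. There is a partition K = ⊔_O K(O), indexed by the orbits of ω, such that*

$$K(O)\subseteq K_1(O)\cup K_2(O),\qquad |K(O)|=|O|-1+2g(O).$$

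*Here g(O) is a nonnegative integer, and g(O) ≥ 1 for every orbit that was not chosen.*

Summing over the orbits gives both parts of (1), with the stronger bound |K| ≥ |X|−η+2(η−c).

Theorem A can be sharp when (1) is not. Take α=(4,3,2,1), β=(2,2) and ν=(5,4,3,2,1). Reading fillings from top to bottom, the orbits of 1122⊠ and 1212⊠ have size 5 and together form the only class. Here |K|=10=4+6, while (1) gives only |K| ≥ 8.

**Theorem B.** *The conjecture is false. For n ≥ 3, put L = lcm(1,…,n−1). There is a Schubert curve, with β rectangular, having an orbit O with*

$$|O|=(2n^2+4n+1)L,\qquad |K_1(O)|=|O|-L.$$

*The same statement holds with K₂ in place of K₁.*

For n=3 we get |O|=62 and |K₁(O)|=60. Since log L ∼ n, the deficit L is asymptotic to |O|/(2 log²|O|).

**Theorem C.** *If ω has a fixed point, then K is empty and ω is the identity. The curve is then a disjoint union of copies of P¹, each mapping isomorphically to the base.*

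Question 8.4 of [GL] asks whether the irreducible component through a fixed point must be such a copy of P¹. Theorem C shows that all components are.

## 2. Results used from [GL]

The reading word lists rows from bottom to top, each from left to right. A suffix is *tied* for i if it contains equally many i's and (i+1)'s. The local algorithm computes esh in steps i=1,…,a [GL, Theorem 4.1].

* **Phase 1.** Exchange ⊠ with the nearest i before it in reading order. If there is none, perform this step and all later steps in Phase 2.
* **Phase 2.** While the suffix after ⊠ is not tied for i, exchange ⊠ with the next i after it.

The *transition step* s is the first step in Phase 2, or a+1 if there is none. An exchange of nonadjacent cells is a *Pieri move* in Phase 1 and a *conjugate Pieri move* in Phase 2. The other exchanges are vertical and horizontal slides, respectively.

We use the following facts.

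**(G1)** [Theorem 3.9] The tableau stays semistandard and ballot. After step i, the box is a corner of the shape formed by α, ⊠ and the entries ≤ i.

**(G2)** [Theorem 5.6] A nonadjacent exchange with an i generates a genomic tableau: fill ⊠ with i and mark the two cells as one gene. As the input ranges over X, this gives a bijection from Pieri moves to K, and another from conjugate Pieri moves to K.

**(G3)** [Lemma 5.8, Theorem 5.10 and its proof] Let X_i be the set of fillings occurring just before step i, with X_{a+1} the set of outputs. Step i is a bijection ℓ_i: X_i→X_{i+1}. Sliding ⊠ back through the i's is a bijection s_i: X_{i+1}→X_i. We have ω=ω_a⋯ω₁, where

$$\omega_i=(s_1\cdots s_{i-1})(s_i\ell_i)(s_1\cdots s_{i-1})^{-1}.$$

On a cycle of s_iℓ_i of length r, exactly r−1 of the steps ℓ_i are Pieri moves.

**(G4)** [Corollary 4.19 and its proof] If the transition step is s, the filling, including ⊠, rectifies to the shape β with one cell added in row s. Phase 1 makes s−1 exchanges and Phase 2 makes β_s.

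**(G5)** [Corollary 4.20] Let R be the antidiagonal reflection of dual equivalence classes. It commutes with shuffling, and esh((esh T)^R)=T^R. The path of ⊠ in this computation is the reflection of its path for T, with the two phases interchanged.

**(G6)** [Proposition 6.3, Corollary 6.4] A filling is fixed by ω if and only if it generates no genomic tableau. If ω is the identity, the curve has the form stated in Theorem C.

## 3. Proof of Theorem A

**Lemma 3.1.** *For G∈K, the two elements of X that generate G in Phases 1 and 2 are distinct. Let θ_G be their transposition. Then ω is the product of all the θ_G in some order, and the orbits of the group they generate are the classes.*

*Proof.* Let (v₁,…,v_r) be a cycle of s_iℓ_i, numbered so that v₁,…,v_{r−1} make Pieri moves. If r=1, there is no conjugate Pieri move either, since such a move raises ⊠ and s_i never lowers it.

Suppose r>1. Filling ⊠ with i gives the same tableau for every v_j, and its i's form a horizontal strip. In v_j, the box is at the left end of a row of this strip. A Pieri move followed by s_i takes it to the left end of the next nonempty row below. The step from v_r is in Phase 2 and must return to the row of v₁, so it crosses the same r−1 gaps. Thus, if v_j generates G_j in Phase 1, then v_r generates exactly G₁,…,G_{r−1} in Phase 2.

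Write the cycle as (v₁ v₂)(v₂ v₃)⋯(v_{r−1} v_r), acting from right to left. The factor (v_j v_{j+1}) moves the two elements that started at v_j and v_r. Transport these factorizations to X by s₁⋯s_{i−1} and concatenate them, obtaining ω=τ_M⋯τ₁ with factors indexed by K. The orbits of ⟨τ₁,…,τ_M⟩ are the classes.

Since ω_{i−1}⋯ω₁=s₁⋯s_{i−1}ℓ_{i−1}⋯ℓ₁, the transposition

$$\theta_j=(\tau_{j-1}\cdots\tau_1)^{-1}\tau_j(\tau_{j-1}\cdots\tau_1)$$

exchanges the two inputs that generate the j-th genomic tableau. Finally, θ₁⋯θ_M=τ_M⋯τ₁, and the θ_j generate the same group as the τ_j. ∎

We treat each class separately, so assume for the rest of this section that X is a single class. Let Γ be the multigraph whose vertex set V consists of the ω-orbits and whose edge set is K. The edge G joins the orbits containing the two points of θ_G; loops are allowed. The graph Γ is connected. We must assign each edge to one of its ends.

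For F⊆V, let E_F be the set of edges meeting F, and let q(F) be the number of components of Γ−F.

**Lemma 3.2.** *For every F⊆V,*

$$|E_F|\ge\sum_{O\in F}(|O|+1)+2(q(F)-1).$$

*Proof.* We use the classical Hurwitz bound. If m transpositions of X form a graph with κ components and have a product with f cycles, then m ≥ |X|+f−2κ. Indeed, the right side is 0 for the empty product, and each additional factor raises it by at most 1.

Put q=q(F), and let Z₁,…,Z_q⊆X be the unions of the orbits in the components of Γ−F. Each factor outside E_F exchanges two points of one Z_i. Move these factors to the left using θθ′=θ′(θ′θθ′). This gives ω=π″π′, where π′ is a product of |E_F| transpositions.

The permutation π″ preserves each Z_i and fixes all other points. So π′ preserves each Z_i and has every O∈F as a cycle.

Let π′ have f_i cycles in Z_i, and let the graph of its factors have κ components on X. The set Z_i meets at most f_i of these components. The rewriting did not change the generated group, which is transitive. Merging components along the sets Z_i therefore connects everything, so κ−1 ≤ Σ(f_i−1). The Hurwitz bound now gives

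$$|E_F|\ge\sum_{O\in F}(|O|+1)+\sum_i(|Z_i|+f_i)-2\kappa\ge\sum_{O\in F}(|O|+1)+2(q-1),$$

where we used |Z_i| ≥ f_i. ∎

Let O₀ be the chosen orbit. Give O₀ exactly |O₀|−1 *slots*, and give every other orbit O exactly |O| slots. Write d(F) for the number of slots belonging to F.

**Claim.** All slots can be filled by distinct incident edges while leaving a spanning tree of Γ unused.

Let r₁ be the rank function of the graphic matroid of Γ. Let r₂ be the rank function of the transversal matroid whose independent sets are the edge sets that can be matched into incident slots. By König's theorem,

$$r_2(Y)=\min_{F\subseteq V}\bigl(d(V)-d(F)+|Y\cap E_F|\bigr).$$

By the matroid union theorem [S, Chapter 42], the largest union of two independent sets, one from each matroid, has size min_Y(|K∖Y|+r₁(Y)+r₂(Y)). For any Y and F,

$$|K\setminus Y|+r_1(Y)+|Y\cap E_F|\ \ge\ |E_F|+r_1(K\setminus E_F)=|E_F|+|V|-|F|-q(F).$$

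So the largest union has size |V|−1+d(V), as claimed, provided that

$$|E_F|\ge d(F)+|F|+q(F)-1 .$$

For F≠V this follows from Lemma 3.2, because q(F) ≥ 1. For F=V it is exactly Lemma 3.2, because q(V)=0 and d(V)=|X|−1. This proves the claim.

Assign the edges filling the slots accordingly, and assign the other non-tree edges to arbitrary ends. Root the tree at O₀ and work inward from the leaves. At each O≠O₀, assign the edge joining O to its parent so that O receives a number of edges congruent to |O|−1 modulo 2. This number is at least |O|, hence at least |O|+1.

The root receives at least |O₀|−1 edges. Its parity is also correct, since taking signs in Lemma 3.1 gives |K| ≡ Σ_O(|O|−1) modulo 2. This proves Theorem A. ∎

## 4. Proof of Theorem B

We encode certain tableaux by labelled particles on a ring, so that ω carries a packet of particles around the ring. One circuit takes one more application of ω than it makes Pieri moves. Each circuit also permutes some labels, in a way modelled on Schützenberger promotion of hook shapes, and the orbit closes only after L circuits.

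### 4.1. The algorithm in terms of rows

For T∈X and 0≤i≤a, let λ^i be the partition formed by α, ⊠ and the entries ≤ i. Put

$$m(i,r)=\lambda^i_r-\lambda^{i-1}_r,\qquad \delta(i,r)=\#\{i\text{'s in rows}<r\}-\#\{(i+1)\text{'s in rows}\le r\}.$$

Thus m(i,r) counts the i's in row r, and the ballot condition says that every δ(i,r) is nonnegative. Let e₀ be the initial row of ⊠ and e_i its row after step i. Write ε_r for the r-th unit vector.

**Lemma 4.1.**

1. *In Phase 1, e_i is the first row below e_{i−1} containing an i. The move is a vertical slide exactly when e_i=e_{i−1}+1 and* $\lambda^i_{e_i}=\lambda^{i-1}_{e_{i-1}}$.
2. *In Phase 2, e_i is the largest r ≤ e_{i−1} with δ(i,r)=0.*
3. *Put* $\mu^i=\lambda^i-\varepsilon_{e_i}$ *and ρ_a=e_a. For i=a,…,1, put ρ_{i−1}=ρ_i−1 if ρ_i>1 and* $\mu^i_{\rho_i}=\mu^{i-1}_{\rho_i-1}$, *and put ρ_{i−1}=ρ_i otherwise. Then ω(T) has the partitions* $\mu^i+\varepsilon_{\rho_i}$.

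*Proof.* By (G1), after step i the box is the last cell of λ^i in row e_i. This gives part 1, and shows that α and the entries ≤ i of esh(T) fill μ^i.

For part 2, note that the entries i and i+1 have not moved before step i. After the last i in row r, the suffix has δ(i,r) more i's than (i+1)'s. So ⊠ stays in its row exactly when δ(i,e_{i−1})=0. Otherwise it stops in the nearest higher row r that contains an i and has δ(i,r)=0. If δ(i,r)=0<δ(i,r+1), then row r automatically contains an i.

In part 3, the stated equality holds exactly when an i lies above ⊠ as it begins to slide back through the i's. In that case it moves up one row, and otherwise it stays in its row. ∎

### 4.2. The construction

Fix n ≥ 3, and put a=3n−1 and b=n+2. Divide the labels a−1,a−2,…,2 into consecutive blocks

$$C_0>C_1>\dots>C_{2n-2},$$

where C_d={u_d+1,u_d} has two elements for 2≤d≤n−1 and every other block has one.

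Let t=(t₂,…,t_{n−1}) with 1≤t_d≤d. Define an n×n array A_t of labelled particles (x,w), for 0≤x,w<n. The label of (x,w) lies in C_{x+w}. When 2 ≤ d=x+w ≤ n−1, this label is u_d if x=t_d, and is u_d+1 otherwise.

Let H_t be the following placement of bn+1 particles on sites 1,…,b.

* Site 1 holds one particle labelled 1 and n particles labelled a.
* Site x+2 holds row x of A_t, for 0≤x<n.
* Site b holds n particles labelled 1.

The number σ_i of particles labelled i does not depend on t. For 1≤i<a, put

$$p_i=\begin{cases}0&\text{if } i \text{ is some } u_d,\\ \sigma_i&\text{otherwise,}\end{cases}\qquad q_i=p_i+\sigma_{i+1}-\sigma_i .$$

Each q_i is positive, being d−1 or σ_{i+1}. Define partitions α⊂ν, each with a+b parts, by

$$\alpha_{a+b}=0,\qquad \alpha_{b+i}-\alpha_{b+i+1}=q_i\ \ (1\le i<a),\qquad \alpha_j-\alpha_{j+1}=n\ \ (1\le j\le b),$$

$$\nu_{a+j}=\alpha_{j+1}\ \ (0\le j\le b),\qquad \nu_i-\nu_{i+1}=p_i\ \ (1\le i<a).$$

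A *configuration* has σ_i particles labelled i, for each i, arranged in one of two ways.

* One *active* site r holds n+1 particles, and each other site holds n.
* Every site holds n particles, and one particle, labelled i, is *in transit*. In this case put r=b+i.

To a configuration associate λ⁰=α+ε_r and

$$\lambda^i_{i+j}=\begin{cases}\nu_{i+j}& j\le0,\\ \alpha_{j+1}+\#\{\text{labels}>i\text{ at site }j\}&1\le j\le b,\\ \lambda^0_{i+j}&j>b.\end{cases}$$

This is consistent at i=0 and gives λ^a=ν. The number of particles labelled i at site j is

$$h(i,j)=\lambda^{i-1}_{i+j-1}-\lambda^i_{i+j}, \tag{2}$$

so the sequence (λ^i) determines the configuration.

The letter i can occur only in rows i,…,i+b. Write [P] for the indicator of a statement P. Subtraction gives

$$\begin{aligned}
m(i,i)&=\nu_i-\alpha_1+\#\{\text{labels}<i\text{ at }1\}-[r=1],\\
m(i,i+j)&=\#\{\text{labels}>i\text{ at }j\}+\#\{\text{labels}<i\text{ at }j+1\}-[r=j+1]\quad(1\le j<b),\\
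m(i,i+b)&=\#\{\text{labels}>i\text{ at }b\}+\alpha_{b+1}-\alpha_{b+i}-[r=b+i].
\end{aligned}\tag{3}$$

Extend h to j=0 and j=b+1 by (2), so that h(i+1,0)=p_i. Then

$$m(i,i+j)-m(i+1,i+1+j)=h(i+1,j)-h(i,j+1). \tag{4}$$

Summing (4), we obtain for 1≤i<a and 1≤j≤b

$$\delta(i,i+j)=p_i+\sum_{1\le j'<j}h(i+1,j')-\sum_{1\le j'\le j}h(i,j'). \tag{5}$$

**Lemma 4.2.** *Each H_t represents an element of X, for a rectangular partition β that is independent of t.*

*Proof.* Here r=1. The numbers (3) are nonnegative, because site 1 holds a label 1 and ν₁>α₁. Columns are strict because the numbers (2) are nonnegative and λ⁰, ν are partitions.

Summing (4) over 0≤j≤b shows that the numbers of i's and (i+1)'s differ by p_i+σ_{i+1}−σ_i−q_i=0. So the content is a rectangle with a rows and |ν/α|−1 cells.

It remains to check that (5) is nonnegative. This is clear if p_i=σ_i. If i=u_d, the only particle labelled i is preceded, on an earlier site, by one labelled i+1, because t_d ≥ 1. ∎

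Take γ to be the complement of ν in the (a+b)×ν₁ rectangle.

### 4.3. The action of ω

A *sweep from site j at level i* is the following procedure. Put a pointer at j. For l=i,i−1,…,1, if the pointer's site holds a particle labelled l, move one such particle and the pointer to the next site. If a particle leaves site b, put it in transit and stop.

**Lemma 4.3.** *Suppose a configuration represents T∈X. In each case below, ω(T) is represented by the configuration described.*

**(a)** *The active site j holds only labels 1 and a, and both occur. If j<b, site j+1 holds a label less than a. Then ω sweeps from j at level a.*

**(b)** *The active site j−1, where 2≤j≤b, holds only 1's, and site j holds only a's. If j<b, site j+1 holds a label less than a. Then ω moves a 1 from site j−1 to site j and sweeps from j at level a.*

**(c)** *Site b holds all n+1 labels 1. Then ω moves one of them to site 1.*

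**(d)** *A label i, not of the form u_d, is in transit. Then ω puts it on site 1 and sweeps from site 1 at level i−1.*

**(e)** *A label u=u_d is in transit. Let j be the first site holding a label u+1. Then ω changes one such label at j to u, puts the particle in transit on site 1 with label u+1, and sweeps from site 1 at level u.*

*In cases (a) and (b), esh makes exactly two Pieri moves. In the other cases it makes none.*

*Proof.* We first describe sh. Read particle numbers from the partitions μ^i by (2), and regard ρ_l−l as the pointer's site at level l. While this site is some j in {1,…,b}, Lemma 4.1(3) says that the pointer advances exactly when h(l,j)>0. Adding the vectors $\varepsilon_{\rho_l}$ then moves one label l along with it. This is a sweep.

If the pointer leaves site b at level i, then ⊠ is in row b+i. It stays there: either i=1 and the slide is finished, or α_{b+i}<α_{b+i−1} prevents any further vertical slide. So the label i is in transit.

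We also need the case where e_l=i for all l ≥ i. For these l we have $\mu^l_i=\nu_i-1$, which is less than $\mu^{l-1}_{i-1}=\nu_{i-1}$ if i>1. Hence ρ_a=⋯=ρ_{i−1}=i. In this case sh adds a label i to site 1 and sweeps from there at level i−1.

We now compute esh in each case.

(a) By (3), m(i,i+j)>0 for all i. For i<a this uses the label a at site j. For i=a it uses the hypothesis on site j+1, or the inequality α_{b+1}>0 if j=b. So every step is in Phase 1, and e_i=i+j. The differences (2) do not change. By Lemma 4.1(1), step i is a Pieri move exactly when h(i,j)>0, that is, for i=1 and i=a.

(b) Now e₀=j−1 and m(1,j)=0, while m(i,i+j)>0 for all i as before. Hence e_i=i+j for i ≥ 1. In (2), this moves a label 1 from site j−1 to site j. Step 1 skips a row and so is a Pieri move. Among the later steps, only step a is a Pieri move.

(c) We have e₀=b and m(1,b+1)=0, so Phase 2 starts immediately. By (5), δ(1,r) ≥ p₁>0 for 1<r≤b. Hence e_l=1 for all l ≥ 1. In (2), this removes a label 1 from site b, and sh then adds one to site 1.

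(d), (e) Let i be the label in transit. No 1 lies below row b+i, so Phase 2 starts immediately. For l<i, all the l's lie above row b+i and all the (l+1)'s lie weakly above it. Since β is rectangular, δ(l,b+i)=0. Thus e_l=b+i for l<i.

In case (d) with i<a, only σ_i−1 labels i are on the sites. So (5) gives δ(i,i+j) ≥ 1 for 1≤j≤b. If i=a, the same bound follows from m(a,a) ≥ 1, which holds because site 1 has at most n−1 labels a. Thus e_l=i for all l ≥ i, and the particle numbers on the sites do not change.

In case (e), we have p_u=0, and no label u is on the sites. By (5), δ(u,u+j′) counts the labels u+1 on sites before j′. Hence e_u=u+j. Also δ(u+1,u+1+j′) ≥ p_{u+1}>0 for 1≤j′<j, so e_l=u+1 for all l ≥ u+1. Lowering $\lambda^u_{u+j}$ changes one label u+1 at site j to u.

Combining these computations with the description of sh proves the lemma. ∎

### 4.4. One circuit

Read site numbers modulo b. Consider arrays A in which (x,w) has a label in C_{x+w} and each u_d occurs once. Let H(j,A) be the configuration with

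* one 1 and n a's at site j,
* row x of A at site j+1+x, for 0≤x<n,
* n 1's at site j−1.

Thus H_t=H(1,A_t).

*Stage j* consists of n sweeps from site j at level a, numbered w=0,…,n−1 and starting from H(j,A). A sweep that puts a particle in transit is completed by (d) or (e).

**Claim.** Sweep w advances, in order, one a, the particles (0,w),(1,w),…,(n−1,w), and one 1. It ends at site j.

We argue by induction on w, following the pointer. When it arrives at site j+1+x, that site holds the particles (x,w′) with w′ ≥ w. It also holds the particles brought in by sweeps 0,…,w, whose labels are at least the one just carried. The largest smaller label belongs to (x,w), so that particle moves next. In the same way, the next particle moved from site j−1 is a 1.

We must also check rule (e). Suppose (x,w) is in transit with label u_d, where x+w=d. Consider the other particles (x′,d−x′) of this antidiagonal.

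* Those with x′>x moved in earlier sweeps and are at sites x′−x+1 ≥ 2.
* Those with x′<x have not yet moved and are at sites b−x+x′ ≥ 3.

None is at site 1, so the resumed sweep moves no particle at level u_d and continues as described. This proves the claim.

The same list of positions determines the relabelling in (e):

$$\text{the label }u_d\text{ passes from row }x\text{ to row }x+1\text{ if }x<d,\text{ and to row }0\text{ if }x=d. \tag{6}$$

Before each sweep, site j holds both 1's and a's, and site j+1 holds a label less than a. So the hypotheses of (a) hold throughout the stage.

After the n sweeps, site j holds n+1 labels 1, site j+1 holds n labels a, and every row of the array has advanced one site. Moving one 1 to site j+1 gives H(j+1,A′), where A′ is the relabelled array. For j<b, rule (b) combines this move with the first sweep of the next stage. For j=b, it is a separate application of ω, of type (c).

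Stages 1,…,b make up one *circuit*. It contains bn applications of ω of types (a) and (b), each with two Pieri moves. It also contains one application without Pieri moves for each passage from site b to site 1. These passages are made by the n² array particles, n labels a and n+1 labels 1, and so number bn+1. Therefore

$$\text{one circuit consists of }2bn+1\text{ applications of }\omega\text{ and makes }2bn\text{ Pieri moves.} \tag{7}$$

The rows of the array leave site b in the order n−1,…,0. If t_d<d, then by (6) the label u_d passes to row t_d+1. That row has already left site b, so the label stays there. If t_d=d, the label passes to row 0, and later to row 1.

Hence ω^{2bn+1}(H_t)=H_{t′}, where t′_d ≡ t_d+1 (mod d).

No intermediate configuration has the form H_{t″}. Indeed, site 1 is active only during stage 1, and after the first sweep it holds fewer than n labels a. So the orbit of H_t consists of exactly L circuits. By (7) and (G2),

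$$|O|=(2bn+1)L,\qquad |K_1(O)|=2bnL.$$

Since b=n+2, this is the assertion for K₁.

For K₂, put Θ(T)=(esh T)^R. By (G5),

$$\omega\Theta(T)=\mathrm{sh}(T^R)=(\mathrm{sh}^{-1}T)^R=\Theta(\omega^{-1}T).$$

So Θ(O) is an orbit of the reflected Schubert problem. It has size |O|, and |K₂(Θ(O))|=|K₁(O)|. This proves Theorem B. ∎

### 4.5. The case n=3

Here the curve lies in Gr(13,ℂ⁵¹), with

α = (26,23,20,17,14,11,10,8,7,6,4,3), β = (23⁸), γ = (27,24,21,18,15,12,11,9,7,7,5,4).

The tableau H_t with t₂=1 has the following rows, where exponents denote multiplicities.

| Row | Entries | Row | Entries |
|---|---|---|---|
| 1 | ⊠ 1¹¹ | 8 | 3³ 4⁴ 5³ 6³ 7⁵ |
| 2 | 1³ 2⁸ | 9 | 4⁴ 5³ 6³ 7³ 8³ |
| 3 | 1³ 2³ 3⁷ | 10 | 5⁵ 6³ 7³ 8³ |
| 4 | 1³ 2³ 3³ 4⁵ | 11 | 6⁷ 7³ 8³ |
| 5 | 1³ 2³ 3³ 4³ 5⁵ | 12 | 7⁸ 8³ |
| 6 | 2⁵ 3³ 4⁴ 5³ 6³ | 13 | 8¹¹ |
| 7 | 2¹ 3⁴ 4³ 5⁴ 6⁴ 7¹ | | |

The configurations at the starts of the stages are as follows.

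```
stage   first circuit             second circuit
  1     1888|567|346|235|111      1888|567|356|234|111
  2     111|1888|567|346|235      111|1888|567|356|234
  3     235|111|1888|567|346      235|111|1888|467|356
  4     356|234|111|1888|567      356|235|111|1888|467
  5     567|356|234|111|1888      567|346|235|111|1888
```

Each circuit has 31 applications of ω and 30 Pieri moves. The orbit has 62 elements and generates 60 genomic tableaux in Phase 1, whereas the conjecture requires 61. I do not claim that this is the smallest counterexample.

## 5. Proof of Theorem C

We use Weyl's inequalities for Littlewood–Richardson coefficients [F]: if $c^\nu_{\lambda\mu}\ne0$, then ν_{i+j−1} ≤ λ_i+μ_j for all i and j.

Suppose T is fixed by ω, with ⊠ in row r and transition step s. By (G4) and (G6), the box makes s−1 vertical slides and then β_s horizontal slides. It ends in row r+s−1 and column α_r+β_s+1. Therefore

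$$\nu_{r+s-1}\ge\alpha_r+\beta_s+1. \tag{8}$$

Now let T′∈X be arbitrary. Let r′ be the initial row of its box, s′ its transition step, and r″ the row of the box in esh(T′). The tableau T′, its rectification (G4), and esh(T′) show respectively that

$$c^{\nu}_{\alpha+\varepsilon_{r'},\,\beta}\ne0,\qquad c^{\nu}_{\alpha,\,\beta+\varepsilon_{s'}}\ne0,\qquad c^{\nu-\varepsilon_{r''}}_{\alpha,\,\beta}\ne0 .$$

Apply Weyl's inequality with (i,j)=(r,s) to each of these. By (8), we must have r′=r, s′=s and r″=r+s−1.

Thus every computation of esh makes s−1 exchanges in Phase 1, and every computation of sh makes s−1 vertical slides.

By (G3), each v∈X_i occurs exactly once as an input of ℓ_i and exactly once as an output of s_i. If s_i reaches v by a vertical slide, then an i lies directly below ⊠ in v. By (G1), the step ℓ_i at v must then be a vertical slide in Phase 1.

So the |X|(s−1) vertical slides of sh account for all |X|(s−1) exchanges in Phase 1. There are no Pieri moves, and K is empty by (G2). The remaining assertions follow from (G6). ∎

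## References

[BM] K. M. Brown and D. Moran, *Local algorithms for coplactic switching and evacuation of Young tableaux*, arXiv:2503.11840.

[F] W. Fulton, *Eigenvalues, invariant factors, highest weights, and Schubert calculus*, Bull. Amer. Math. Soc. 37 (2000), 209–249.

[GL] M. Monks Gillespie and J. Levinson, *Monodromy and K-theory of Schubert curves via generalized jeu de taquin*, J. Algebraic Combin. 45 (2017); arXiv:1602.02375. Numbering follows the arXiv version.

[GLP] M. Gillespie, J. Levinson and K. Purbhoo, *Schubert curves in the orthogonal Grassmannian*, arXiv:1903.01673.

[L] J. Levinson, *One-dimensional Schubert problems with respect to osculating flags*, Canad. J. Math. 69 (2017); arXiv:1504.06542.

[PY] O. Pechenik and A. Yong, *Genomic tableaux*, J. Algebraic Combin. 45 (2017).

[S] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
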